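# The Quantum Advantage in Local Differential Privacy: π at High Privacy and e^ε/(8ε) at Low Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Users with classical data can satisfy local $\epsilon$-differential privacy by sending quantum states, which the aggregator then measures jointly. This is known to outperform classical reports on some tasks, and we ask how large the gain can be. Let $A(\epsilon)$ be the largest factor by which quantum reports reduce the optimal asymptotic mean squared error, over all parametric models on finite alphabets. We prove that $A(\epsilon)\to\pi$ as $\epsilon\to0$ and that $A(\epsilon)\sim e^\epsilon/(8\epsilon)$ as $\epsilon\to\infty$. The upper bounds round an arbitrary quantum mechanism to a classical mechanism that outputs a random subset of the alphabet. The lower bounds replace subsets with subspaces. At high privacy, $\pi$ is also the sharp limit on the gain in Holevo information, and it bounds the gain in Stein and Chernoff exponents.

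## 1 Introduction

In local differential privacy [2, 3], each user randomizes a private value before an untrusted aggregator sees it. Accuracy must then be recovered by recruiting more users. The definition extends naturally to quantum reports, by requiring privacy against every measurement [5, 9]. Measuring such reports one at a time gives a classical protocol, but measuring them jointly can do better.

Yoshida and Hayashi [5] showed that nothing is gained for binary data. Yoshida [6] separated quantum from classical mechanisms for three or more symbols, and Nam et al. [7] found an advantage in hypothesis testing. For several permutation-symmetric tasks, Yoshida [8] determined the gain in the high privacy limit, where it lies between $3/2$ and $2$. These works leave open how large the advantage can be over all tasks, and whether it stays bounded as the alphabet grows.

We answer this using an idea of Wang et al. [1]. They showed that the classical mechanism maximizing mutual information outputs a random subset, weighted by $e^\epsilon$ when it contains the true value. Only the subset size has to be tuned, and for squared error the best size is a fraction $1/(e^\epsilon+1)$ of the domain. We use this two-level structure both to imitate quantum mechanisms and to construct them.

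**Our contributions.** We determine the largest quantum advantage in parameter estimation up to absolute constants for every $\epsilon$. We also find its exact asymptotics at both ends of the privacy range: $\pi$ and $e^\epsilon/(8\epsilon)$. Thus the advantage is bounded independently of the alphabet, the number of parameters and the size of the quantum system, but it is exponential in $\epsilon$.

We also show that each quantum mechanism has a single classical counterpart that retains a fraction $1/(\pi e^{2\epsilon})$ of all its relative entropies and Chernoff exponents simultaneously.

## 2 Quantum Advantage

Each of $n$ users holds an independent sample from a finite set $\mathcal X$. Logarithms are natural, and
$$\lambda=e^\epsilon>1,\qquad \kappa=\frac{\lambda-1}{\lambda+1}.$$
A *quantum mechanism* is a family of finite-dimensional density matrices satisfying
$$\rho_x\preceq\lambda\rho_y\qquad\text{for all }x,y\in\mathcal X. \tag{1}$$
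Equivalently, every measurement of the report is locally $\epsilon$-differentially private. The states have a common support, so we take them to be positive definite. A *classical mechanism* $Q(z|x)$ is the diagonal case.

A *model* is a smooth family $(p_\theta)$ of distributions on $\mathcal X$, with $\theta$ near $0\in\mathbb R^m$. We assume that $p=p_0$ is positive and that the score $s(x)=\nabla_\theta\log p_\theta(x)|_{\theta=0}$ has nonsingular covariance. Throughout, $X\sim p$.

Put $\sigma=\mathbb E\rho_X$, and give Hermitian matrices the inner product $\langle B,B'\rangle=\operatorname{Re}\operatorname{tr}(\sigma BB')$. Let $L_x$ be the Hermitian solution of $\rho_x=(\sigma L_x+L_x\sigma)/2$, so that $\operatorname{tr}(\rho_xB)=\langle L_x,B\rangle$. For a real function $f$ with $\mathbb Ef(X)=0$, define
$$\mathcal I_\rho(f)=\|\mathbb E[f(X)L_X]\|^2. \tag{2}$$
The quantum Fisher information matrix $J_\rho$ is given by $a^{\mathsf T}J_\rho a=\mathcal I_\rho(\langle a,s\rangle)$. For a classical mechanism with output $Z$, these reduce to
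$$\mathcal I_Q(f)=\mathbb E\big(\mathbb E[f(X)|Z]\big)^2,\qquad \operatorname{tr}J_Q=\mathbb E\big\|\mathbb E[s(X)|Z]\big\|^2 .$$
Define
$$V_c=\inf_Q\operatorname{tr}J_Q^{-1},\qquad V_q=\inf_\rho\operatorname{tr}J_\rho^{-1},\qquad A(\epsilon)=\sup_{\text{models}}\frac{V_c}{V_q}. \tag{3}$$

The quantities $V_c/n$ and $V_q/n$ are the optimized Cramér–Rao bounds for squared error, and both are locally asymptotically attainable. In the quantum case, replacing $\rho_x$ by $(\rho_x\oplus\rho_x^{\mathsf T})/2$ preserves (1) and $J_\rho$ and makes every $\operatorname{tr}(\sigma L_xL_y)$ real. The Holevo bound then equals $\operatorname{tr}J_\rho^{-1}$ [12], and joint measurements attain it [13]. So $V_c/V_q$ is the asymptotic ratio of the numbers of users needed for equal accuracy. These facts only serve to interpret (3), and the proofs do not use them.

### 2.1 Sharp Bounds

Let
$$C(\epsilon)=\log\frac{\lambda-1}{\epsilon}+\frac{\epsilon}{\lambda-1}-1 .$$
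This is the bound of [1, Section 4] on the mutual information of a classical mechanism with a uniform input of any size.

**Theorem 2.1.** *For every $\epsilon>0$,*
$$\max\left\{\frac{\pi}{\cosh\epsilon},\ \frac{(e^\epsilon-1)^2}{8(e^\epsilon+1)C(\epsilon)}\right\}\le A(\epsilon)\le\frac{\pi(e^\epsilon+1)}2. \tag{4}$$
*Moreover,*
$$\lim_{\epsilon\to0}A(\epsilon)=\pi,\qquad \lim_{\epsilon\to\infty}\frac{A(\epsilon)}{e^\epsilon/(8\epsilon)}=1. \tag{5}$$

Since $A(\epsilon)\ge1$, it follows that $A(\epsilon)=\Theta(e^\epsilon/(1+\epsilon))$ over the whole privacy range. We prove the upper bounds next and the lower bounds in Section 3.

### 2.2 Proof and Mechanism

Given $\rho$ and $p$, it suffices to find a classical $Q$ with $\mathcal I_\rho(f)\le c\,\mathcal I_Q(f)$ for all centered $f$. This gives $J_\rho\preceq cJ_Q$ and hence $\operatorname{tr}J_Q^{-1}\le c\operatorname{tr}J_\rho^{-1}$.

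**Euclidean representation.** By (2), only the Euclidean geometry of the points $L_x$ matters. Privacy restricts it as follows (see Appendix A).

**Lemma 2.1.** *For every quantum mechanism:*

- *(a) $0\prec L_x\preceq\lambda I$, $\ \mathbb EL_X=I$, and $\|L_x\|^2\le\lambda$.*
- *(b) $\mathbb E\langle B,L_X\rangle^2\le\|B\|^2$ for every Hermitian $B$.*
- *(c) $\|L_x-L_y\|^2\le2(\lambda-1)^2/(\lambda+1)$.*

**Rounding to subsets.** The mechanism of [1] weights a uniformly random $k$-subset. The same weighting works for any random subset that contains each symbol with equal probability. We choose one adapted to the geometry. Write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail.

**Definition 2.1 (Gaussian subset mechanism).** Let $(v_x)$ be Euclidean vectors with $\|v_x\|^2\le R$. Fix an integer $M\ge1$ and a threshold $\tau\ge0$.

Put $R_j=jR/M$, and let $j(x)$ be the least $j\ge1$ with $\|v_x\|^2\le R_j$. Extend $v_x/\sqrt{R_{j(x)}}$ to a unit vector $\hat v_x$ using one extra coordinate. For $j$ uniform on $\{1,\dots,M\}$ and an independent standard Gaussian vector $g$, let $w$ be the law of
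$$S=\{x:\ j(x)=j,\ \langle g,\hat v_x\rangle>\tau\}.$$
The mechanism is
$$Q(S|x)=w(S)\,\frac{1+(\lambda-1)\mathbf 1[x\in S]}{W},\qquad W=1+\frac{(\lambda-1)\bar\Phi(\tau)}M .$$

Under $w$, each $x$ belongs to $S$ with probability $\bar\Phi(\tau)/M$. Hence $Q$ is a valid $\epsilon$-private mechanism. The next lemma is also proved in Appendix A.

**Lemma 2.2.** *Put $\mu=(\lambda-1)\varphi(\tau)/(MW)$ and $\Lambda=\sup_{\|e\|=1}\mathbb E\langle e,v_X\rangle^2$. For all centered $f$,*
$$\|\mathbb E[f(X)v_X]\|^2\le\frac{\min\{R,\ \mathbb E\|v_X\|^2+R/M+R/W\}+\mu\tau\Lambda}{\mu^2}\ \mathcal I_Q(f).$$
*For $M=1$ and $\tau=0$, the factor equals $\pi R/(2\kappa^2)$.*

By Jung's theorem, a Euclidean set of diameter $\delta$ lies in a ball of radius $\delta/\sqrt2$. Lemma 2.1(c) therefore places the $L_x$ in a ball of squared radius $R=(\lambda-1)^2/(\lambda+1)$. Let $v_x$ be $L_x$ minus the center of this ball. The translation does not affect (2), because $f$ is centered. Lemma 2.2 with $M=1$ and $\tau=0$ now gives $A(\epsilon)\le\pi(\lambda+1)/2$.

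**Average squared length.** For large $\epsilon$ we need to improve Lemma 2.1(a) by a factor of four on average. For a classical mechanism, each output has a smallest probability over all inputs, which serves as a common lower level. Noncommuting states need not have such a minimum. Appendix B shows that the classical bound nevertheless survives to leading order.

**Lemma 2.3.** *For every quantum mechanism and every $p$,*
$$\mathbb E\|L_X\|^2\le\lambda^{3/4}+\lambda\left(\sqrt{\tfrac14+\tfrac2\epsilon}+\lambda^{-1/8}\right)^2 .$$
*The right side is $(1/4+o(1))\lambda$ as $\epsilon\to\infty$.*

Apply Lemma 2.2 with $v_x=L_x$ and $R=\lambda$, so that $\Lambda\le1$ by Lemma 2.1(b). For large $\epsilon$, choose $M=\lceil\epsilon\rceil$ and define $\tau$ by $\bar\Phi(\tau)=M^2/(\lambda-1)$. Then $W=M+1$, and the normal tail asymptotics give
$$\mu=\frac M{M+1}\cdot\frac{\varphi(\tau)}{\bar\Phi(\tau)}\sim\tau\sim\sqrt{2\epsilon}.$$
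Therefore
$$A(\epsilon)\le\frac{(1/4+o(1))\lambda+2\lambda/M+\mu\tau}{\mu^2}=(1+o(1))\frac{e^\epsilon}{8\epsilon}.$$
This proves all the upper bounds in Theorem 2.1.

### 2.3 Limitation of Quantum Mechanisms for Other Utilities

Rounding also controls the utilities studied in [7, 8]. For a distribution $P$ on $\mathcal X$, write $\rho_P=\sum_xP(x)\rho_x$, and define $Q_P$ likewise. Let $D$ denote relative entropy, and let
$$\xi(\rho,\rho')=\max_{0\le u\le1}\big(-\log\operatorname{tr}\rho^u\rho'^{\,1-u}\big)$$
be the Chernoff exponent.

**Theorem 2.2.** *For every quantum mechanism there is a classical mechanism $Q$, with the same $\epsilon$, such that for all $P,P'$,*
$$D(\rho_P\|\rho_{P'})\le\pi e^{2\epsilon}D(Q_P\|Q_{P'}),\qquad \xi(\rho_P,\rho_{P'})\le\pi e^{2\epsilon}\,\xi(Q_P,Q_{P'}).$$
*For a pair $(\Theta,X)$ of finite random variables, consider the ratio of the optimal Holevo information to the optimal classical mutual information between $\Theta$ and a private report of $X$. The supremum of this ratio over all dependent pairs lies between $\pi/\cosh\epsilon$ and $\pi e^{2\epsilon}$.*

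The proof is in Appendix E.

## 3 Estimation with Subspace Mechanisms

### 3.1 Randomizer

**Definition 3.1 ($k$-subspace mechanism).** Given rank-$k$ orthogonal projections $E_x$ on $\mathbb C^d$ and a level $\ell>1$, a user holding $x$ sends
$$\rho_x=\frac{I+(\ell-1)E_x}{k\ell+d-k}.$$

With $\ell=\lambda$, condition (1) holds for any choice of subspaces. Suitably arranged subspaces allow a larger $\ell$.

To compare with all classical mechanisms, we bound $\operatorname{tr}J_Q$ and use
$$V_c\ge\frac{m^2}{\sup_Q\operatorname{tr}J_Q}. \tag{6}$$
By the chain rule for Fisher information, the same trace bound holds per user for sequentially interactive classical protocols. Such interaction therefore does not remove the advantages below.

### 3.2 High Privacy: Dimension $k=d/2$

Let $d=2^m$ and $\Gamma_j=\mathsf Z^{\otimes(j-1)}\otimes\mathsf X\otimes I^{\otimes(m-j)}$, where $\mathsf X,\mathsf Z$ are Pauli matrices. The $\Gamma_j$ anticommute. Hence $\Gamma(u)=\sum_ju_j\Gamma_j$ is traceless and satisfies $\Gamma(u)^2=\|u\|^2I$. For unit vectors $u_x\in\mathbb R^m$, set
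$$\rho_x=\frac{I+r\Gamma(u_x)}d. \tag{7}$$
This is a $d/2$-subspace mechanism with $\ell=(1+r)/(1-r)$.

Condition (1) is equivalent to $r\|\lambda u_y-u_x\|\le\lambda-1$. If $|\langle u_x,u_y\rangle|\le\eta$ for all $x\ne y$, we may take
$$r^2=\frac{(\lambda-1)^2}{\lambda^2+1+2\lambda\eta}. \tag{8}$$

We use $m^3$ random unit vectors. They are few enough to be nearly orthogonal, which makes Jung's factor $2$ tight. They are also numerous enough to look Gaussian in every direction, which makes the rounding factor $\pi/2$ tight. Appendix C proves that the two losses occur together.

**Proposition 3.1.** $A(\epsilon)\ge\pi/\cosh\epsilon$.

### 3.3 Low Privacy: Dimension $k\approx d/(e^\epsilon+1)$

Now let each user's datum be a real rank-$k$ projection $E$, and let the task be to estimate its mean. Use Definition 3.1 with $\ell=\lambda$, and put $t=k/d$. For a rotation-invariant distribution, with the score normalized to have identity covariance, the quantum Fisher information has trace
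$$\gamma_t^2=\frac{(\lambda-1)^2\,t(1-t)}{(\lambda t+1-t)^2}\le\frac{(\lambda-1)^2}{4\lambda}. \tag{9}$$
The inequality is AM–GM. Equality holds at $t=1/(\lambda+1)$, the subset fraction found in [1].

For large $d$, this score has nearly Gaussian exponential moments. A classical report can then carry Fisher information of trace only about twice its mutual information, which is at most $C(\epsilon)$. Appendix D proves these statements and makes the alphabet finite.

**Proposition 3.2.** $A(\epsilon)\ge\dfrac{(\lambda-1)^2}{8(\lambda+1)C(\epsilon)}$.

Since $C(\epsilon)\sim\epsilon$ as $\epsilon\to\infty$, the two propositions complete the proof of Theorem 2.1.

## 4 Related Work

**Quantum local privacy.** The closest works are [5–8]. The mechanisms in [6–8] already use states with two eigenvalues, and half-dimensional isoclinic subspaces are central to [8]. What we add is the comparison over all models, the rounding argument, and the two families of models that make it tight. To our knowledge, neither limit in (5) was known. Contraction bounds for private quantum channels appear in [9, 10]. Angrisani and Kashefi [11] obtain a separation for learning parities from quantum examples, whereas our data are classical.

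**Classical optimal mechanisms.** Two-level mechanisms are extremal by Kairouz, Oh and Viswanath [4], and [1] reduces the symmetric problem to the choice of a subset size. Fisher-efficient mechanisms and the role of symmetry are studied further in [21–23]. For $M=1$, Definition 2.1 is a version of the halfspace and Gaussian cap randomizers of [3, 14].

**Borrowed techniques.** The factor $\pi/2$ is that of the little Grothendieck inequality and Nesterov's rounding [15]. The embedding $\Gamma$ is the one used by Tsirelson [16]. Euclidean factorizations were connected to classical local privacy in [19]. Bounding Fisher information by mutual information for sub-Gaussian scores follows Barnes and Özgür [17]. The strength of joint measurements exploited in Section 3.3 is familiar from tomography [18].

## 5 Numerical Results

Table 1 evaluates the proved bounds, rounded outward. The lower bounds and the first four upper bounds come from (4). The last three upper bounds are $(\lambda+\mu\tau)/\mu^2$, from Lemma 2.2 with $v_x=L_x$, $M=1$ and $\tau=1.2,\ 1.9,\ 3.2$ respectively.

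**Table 1: Bounds on $A(\epsilon)$.**

| $\epsilon$ | 0.01 | 0.1 | 0.5 | 1 | 3 | 5 | 10 |
|---|---|---|---|---|---|---|---|
| Lower | 3.141 | 3.125 | 2.78 | 2.03 | 2.14 | 7.51 | 411 |
| Upper | 3.158 | 3.307 | 4.17 | 5.85 | 16.0 | 44.5 | 2081 |

## 6 Conclusion

For asymptotic estimation, one quantum report is worth at most about $\pi$ classical reports at high privacy and about $e^\epsilon/(8\epsilon)$ at low privacy. Both values are sharp. Random subsets suffice to imitate every quantum mechanism within these factors, and subspace mechanisms show that no classical method can do better.

**Limitation and future work.** At intermediate $\epsilon$ we determine $A(\epsilon)$ only up to constant factors. Definition (3) lets $n$ tend to infinity for each fixed model, and the extremal examples use large alphabets and large quantum systems. We also do not treat protocols in which the aggregator sends quantum messages to the users.

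# Supplementary Materials

## A Proofs of Lemmas 2.1 and 2.2

**Lemma 2.1.** We have $L_x=T(\rho_x)$, where
$$T(B)=\int_0^\infty e^{-u\sigma/2}Be^{-u\sigma/2}\,du.$$
This linear map preserves order and sends $\sigma$ to $I$. Averaging (1) over $y$ gives $\rho_x\preceq\lambda\sigma$. Together with $\|L_x\|^2=\operatorname{tr}(\rho_xL_x)$, this proves (a). Averaging $(\operatorname{tr}\rho_xB)^2\le\operatorname{tr}(\rho_xB^2)$ proves (b).

For (c), let $\Delta=\rho_x-\rho_y$. Then $\Delta\preceq(1-1/\lambda)\rho_x\preceq(\lambda-1)\sigma$, and by symmetry $-\Delta\preceq(\lambda-1)\sigma$. Thus $\|T(\Delta)\|_{\rm op}\le\lambda-1$. Rearranging (1) also gives
$$\pm\Delta\preceq\kappa(\rho_x+\rho_y),\qquad\text{hence}\qquad\|\Delta\|_1\le2\kappa. \tag{10}$$
The trace norm bound follows by summing diagonal entries in an eigenbasis of $\Delta$. Therefore $\|L_x-L_y\|^2=\operatorname{tr}(\Delta T(\Delta))\le2\kappa(\lambda-1)$. ∎

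**Lemma 2.2.** Let the mechanism output the pair $(j,g)$, with density $(1+(\lambda-1)\mathbf 1[x\in S])/W$ relative to its original law. The posterior of $X$ depends only on $S$, so $\mathcal I_Q$ is unchanged.

For a unit vector $e$ in the original space, put $h=\sqrt{R_j}\langle g,e\rangle$. For a standard Gaussian $g$ and a unit vector $\hat v$,
$$\mathbb E\big[\langle g,e\rangle\mathbf 1_{\langle g,\hat v\rangle>\tau}\big]=\varphi(\tau)\langle e,\hat v\rangle,\qquad
\mathbb E\big[\langle g,e\rangle^2\mathbf 1_{\langle g,\hat v\rangle>\tau}\big]=\bar\Phi(\tau)+\tau\varphi(\tau)\langle e,\hat v\rangle^2 .$$
Consequently $\mathbb E[h|X=x]=\mu\langle e,v_x\rangle$ and
$$\mathbb E[h^2|X=x]=\frac1{WM}\sum_{j=1}^MR_j+\Big(1-\frac1W\Big)R_{j(x)}+\mu\tau\langle e,v_x\rangle^2 .$$
The first two terms sum to at most $R$, and also to at most $R/W+\|v_x\|^2+R/M$. By Cauchy–Schwarz,
$$\mu^2\langle e,\mathbb E[f(X)v_X]\rangle^2=(\mathbb E[f(X)h])^2\le\mathcal I_Q(f)\,\mathbb Eh^2 .$$
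Taking $e$ parallel to $\mathbb E[f(X)v_X]$ proves the bound. When $M=1$ and $\tau=0$, we have $\mu^2=2\kappa^2/\pi$. ∎

## B Proof of Lemma 2.3

Put $F=\mathbb E\|L_X\|^2=\mathbb E\operatorname{tr}(\rho_XL_X)$. For $b>0$, let $\Pi_x$ be the spectral projection of $L_x$ onto $(b,\infty)$, and define
$$B_x=I-\Pi_x,\qquad G_x=L_x\Pi_x,\qquad H=\mathbb EG_X.$$
By Lemma 2.1(a), $0\preceq G_x\preceq\lambda I$, $\ 0\preceq H\preceq I$, and $\mathbb E[L_XB_X]=I-H$.

**Choice of threshold.** Define a probability measure $\nu$ on $(0,\lambda]$ by $\int\psi\,d\nu=\mathbb E\operatorname{tr}(\sigma L_X\psi(L_X))$. Set
$$\alpha=\frac1b\,\mathbb E\operatorname{tr}(\sigma L_X^2B_X)=\int_{y\le b}\frac yb\,d\nu(y),\qquad
\alpha'=b\,\mathbb E\operatorname{tr}(\sigma\Pi_X)=\int_{y>b}\frac by\,d\nu(y).$$
The sum $\alpha+\alpha'=\int e^{-|\log y-\log b|}\,d\nu(y)$ has integral $2$ with respect to $\log b$. We can therefore fix $b\in[\lambda^{1/4},\lambda^{3/4}]$ with $\alpha+\alpha'\le4/\epsilon$. Then $\sqrt{\alpha\alpha'}\le2/\epsilon$. Also $\alpha'\le1$.

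**Use of privacy.** Let $Y$ be an independent copy of $X$. For a Hermitian matrix $U$ depending on $(X,Y)$, define the seminorm
$$N(U)=\big(\mathbb E\operatorname{tr}(\rho_XUG_XU)\big)^{1/2}.$$
We have
$$N(I)^2\ge F-b,\qquad N(\Pi_Y)^2\le\lambda\,\mathbb E\operatorname{tr}(\sigma\Pi_Y)\le\lambda/b.$$
Using $\rho_X\preceq\lambda\rho_Y$ and then averaging over $X$,
$$\begin{aligned}
\lambda^{-1}N(B_Y)^2&\le\mathbb E\operatorname{tr}(\rho_YB_YHB_Y)
=\mathbb E\operatorname{Re}\operatorname{tr}(\sigma L_YB_YHB_Y)\\
&=\operatorname{tr}(\sigma(I-H)H)-\mathbb E\operatorname{Re}\operatorname{tr}(\sigma L_YB_YH\Pi_Y).
\end{aligned}$$
The first term is at most $1/4$. By Cauchy–Schwarz and $H^2\preceq I$, the second has absolute value at most
$$\big(\mathbb E\operatorname{tr}(\sigma L_Y^2B_Y)\big)^{1/2}\big(\mathbb E\operatorname{tr}(\sigma\Pi_Y)\big)^{1/2}=\sqrt{\alpha\alpha'}\le2/\epsilon.$$
The triangle inequality $N(I)\le N(B_Y)+N(\Pi_Y)$ now yields
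$$F\le b+\lambda\Big(\sqrt{\tfrac14+\tfrac2\epsilon}+b^{-1/2}\Big)^2.$$
The lemma follows from $\lambda^{1/4}\le b\le\lambda^{3/4}$. ∎

## C Proof of Proposition 3.1

Fix $\epsilon$ and put $\mu_0=(\lambda-1)/\sqrt{2\pi\lambda}$. Here $g$ is a scalar standard Gaussian, and $o(1)$ refers to $m\to\infty$.

**A Gaussian inequality.** For $\tau\ge0$, let $t=\bar\Phi(\tau)$. The square $[-\tau,\tau]^2$ lies in the disc of radius $\sqrt2\tau$. Comparing their Gaussian measures gives $(1-2t)^2\le1-e^{-\tau^2}$, that is, $\varphi(\tau)^2\le(2/\pi)t(1-t)$. By the inequality in (9),
$$(\lambda-1)\varphi(\tau)\le\mu_0\big(1+(\lambda-1)t\big).$$
Take $\tau=\mu_0$ and use $\mathbb E(g-\tau)_+=\varphi(\tau)-\tau t$. This gives
$$(\lambda-1)\,\mathbb E(g-\mu_0)_+\le\mu_0. \tag{11}$$

**The model.** Draw $m^3$ independent uniform unit vectors $u_x\in\mathbb R^m$, and let $p$ be uniform on their indices. Put $s(x)=\sqrt m\,(u_x-\mathbb Eu_X)$ and $p_\theta=p\,(1+\langle\theta,s\rangle)$. With probability tending to one:

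1. $|\langle u_x,u_y\rangle|\le m^{-1/4}$ for all $x\ne y$.
2. $\|\sqrt m\,\mathbb Eu_X\|=o(1)$, and $\Sigma=\mathbb E[ss^{\mathsf T}]$ satisfies $\|\Sigma-I\|_{\rm op}=o(1)$.
3. $\sup_{\|e\|=1}\mathbb E(\langle e,s(X)\rangle-\mu_0)_+\le\mathbb E(g-\mu_0)_++o(1)$.

Property 1 follows from the spherical tail bound $\Pr[|\langle u_x,u_y\rangle|>\eta]\le2e^{-m\eta^2/2}$ and a union bound.

For property 2, the quantities $\|\sqrt m\,\mathbb Eu_X\|^2$ and $\|m\,\mathbb E[u_Xu_X^{\mathsf T}]-I\|_F^2$ have expectations at most $m^{-2}$ and $m^{-1}$ over the draw. Markov's inequality applies.

For property 3, the function $y\mapsto(y-\mu_0)_+$ is 1-Lipschitz and vanishes at zero. By symmetrization and contraction [20], its empirical averages at $\sqrt m\langle e,u_x\rangle$ have expected maximal deviation from their means at most $4\sqrt{m/m^3}$. These means do not depend on $e$ and converge to the Gaussian value. Centering changes the averages by $o(1)$, by property 2.

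Fix vectors with all three properties.

**Classical mechanisms.** Fix an output $z$ of any $Q$. Write $\mathbb E[s(X)|z]=\beta e$ with $\beta\ge0$ and $\|e\|=1$, and let $Y=\langle e,s(X)\rangle$. The values $Q(z|x)$ lie in some interval $[w,\lambda w]$ with $w>0$. Hence
$$0=\mathbb E[Q(z|X)(Y-\beta)]\le w\big(-\beta+(\lambda-1)\mathbb E(Y-\beta)_+\big).$$
If $\beta\ge\mu_0$, property 3 and (11) give $\beta\le\mu_0+o(1)$. Thus, uniformly over $Q$,
$$\operatorname{tr}J_Q\le\mu_0^2+o(1). \tag{12}$$

**The quantum mechanism.** Use (7) and (8) with $\eta=m^{-1/4}$. For a unit vector $e$, we have $\|\Gamma(e)\|=1$ and $\langle L_x,\Gamma(e)\rangle=r\langle u_x,e\rangle$. Therefore $\mathcal I_\rho(f)\ge r^2\|\mathbb E[f(X)u_X]\|^2$, which gives $J_\rho\succeq r^2\Sigma^2/m$. It follows that $V_q\le(1+o(1))m^2/r^2$. By (6) and (12),
$$A(\epsilon)\ge\lim_{m\to\infty}\frac{r^2}{\mu_0^2}=\frac{2\pi\lambda}{\lambda^2+1}=\frac\pi{\cosh\epsilon}.\qquad∎$$

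## D Proof of Proposition 3.2

Fix $\epsilon$ and $\eta\in(0,1)$. Let $k=\lfloor d/(\lambda+1)\rfloor$, $t=k/d$ and $c=1+1/\lambda$. Identify $\mathbb R^m$, where $m=(d-1)(d+2)/2$, with the traceless real symmetric $d\times d$ matrices under the inner product $\operatorname{tr}(aa')/d$.

For a uniformly random real rank-$k$ projection $E$, set
$$s(E)=\zeta\,(E-tI),\qquad \zeta=\sqrt{\frac m{t(1-t)}}.$$
Then $\mathbb Es=0$ and $\|s\|^2=m$. Orthogonal conjugation acts irreducibly on this space. The covariance of $s$ is therefore scalar, and so equals $I$.

**Exponential moments.** Realize $E$ as the projection onto the column space of a $d\times k$ standard Gaussian matrix $G$. Rotation invariance gives $\mathbb E[GG^{\mathsf T}|E]=dE$.

Let $a\in\mathbb R^m$ have eigenvalues $a_i$ and norm at most $\epsilon+2$. Put $y_i=2\zeta a_i/d^2$. Then $\sum_iy_i=0$ and $\max_i|y_i|=O(d^{-1/2})$. By Jensen's inequality, as $d\to\infty$,
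$$\begin{aligned}
\log\mathbb Ee^{\langle a,s\rangle}&\le\log\mathbb E\exp\!\Big(\frac{\zeta}{d^2}\operatorname{tr}(aGG^{\mathsf T})\Big)=-\frac k2\sum_i\log(1-y_i)\\
&=(1+o(1))\,\frac{m\|a\|^2}{(1-t)d^2}=(c+o(1))\,\frac{\|a\|^2}2,
\end{aligned}$$
uniformly over such $a$.

**A finite alphabet.** Fix a large $d$. By Carathéodory's theorem, for each $q\ge2$ there is a finitely supported distribution $p$ on rank-$k$ projections with the same moments as $E$ up to degree $q$. Since $s$ is bounded, the Taylor series of $e^{\langle a,s\rangle}$ converges uniformly for $\|a\|\le\epsilon+2$. Taking first $d$ and then $q$ large, we obtain $p$ under which $s$ is centered, has covariance $I$, and satisfies
$$\log\mathbb Ee^{\langle a,s\rangle}\le\frac c2\|a\|^2+\eta\qquad\text{for }\|a\|\le\epsilon+2. \tag{13}$$
The model is $p_\theta=p\,(1+\langle\theta,s\rangle)$ on the support of $p$.

**Classical mechanisms.** For an output $z$, let $\beta_z=\mathbb E[s|z]$, and let $D_z$ be the relative entropy of the posterior with respect to $p$. Privacy gives $D_z\le\epsilon$. The variational formula for relative entropy and (13) give
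$$D_z\ge\langle a,\beta_z\rangle-\frac c2\|a\|^2-\eta\qquad\text{for }\|a\|\le\epsilon+2 .$$
Taking $a$ to be a unit vector shows that $\|\beta_z\|\le\epsilon+2$. We may then take $a=\beta_z/c$, which yields $\|\beta_z\|^2\le2c(D_z+\eta)$. Averaging over $z$,
$$\operatorname{tr}J_Q\le2c\,(I(X;Z)+\eta)\le2c\,(C(\epsilon)+\eta).$$
The last step is the bound of [1]. It extends from uniform to rational priors by splitting symbols into equiprobable copies, and then to all priors by continuity.

**The quantum mechanism.** For Definition 3.1 with $\ell=\lambda$, we have $\sigma=I/d$ and
$$L_E=d\rho_E=I+\frac{\gamma_t}{\sqrt m}\,s(E),$$
with $\gamma_t$ as in (9). Hence $J_\rho=(\gamma_t^2/m)I$ and $V_q\le m^2/\gamma_t^2$. By (6),
$$A(\epsilon)\ge\frac{\gamma_t^2}{2c\,(C(\epsilon)+\eta)}.$$
Let $d\to\infty$, so that $\gamma_t^2\to(\lambda-1)^2/(4\lambda)$, and then let $\eta\to0$. ∎

## E Proof of Theorem 2.2

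For $\omega\succ0$ and Hermitian $\Delta$, define the Kubo–Mori form
$$K_\omega(\Delta)=\operatorname{tr}(\Delta T_\omega(\Delta)),\qquad T_\omega(\Delta)=\int_0^\infty(\omega+y)^{-1}\Delta(\omega+y)^{-1}\,dy.$$
It is a positive definite quadratic form. The map $T_\omega$ preserves order and sends $\omega$ to $I$. Since inversion reverses order, $\omega\succeq\omega'/\lambda$ implies $K_\omega\le\lambda K_{\omega'}$. For states $\omega$ and $\omega+\Delta$, Taylor's formula gives
$$D(\omega+\Delta\|\omega)=\int_0^1(1-u)K_{\omega+u\Delta}(\Delta)\,du. \tag{14}$$

**Quantum upper bounds.** Fix any mixture $\sigma$ of the $\rho_x$, and put $K=K_\sigma(\rho_P-\rho_{P'})$. Any two mixtures satisfy (1), so (14) gives
$$D(\rho_P\|\rho_{P'})\le\lambda K/2 .$$
Let $\omega=u\rho_P+(1-u)\rho_{P'}$. The Golden–Thompson inequality and the Gibbs variational principle, followed by the bound just proved, give
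$$-\log\operatorname{tr}\rho_P^u\rho_{P'}^{1-u}\le uD(\omega\|\rho_P)+(1-u)D(\omega\|\rho_{P'})\le\frac{\lambda K}2u(1-u).$$
Hence $\xi(\rho_P,\rho_{P'})\le\lambda K/8$.

**Classical lower bounds.** Let $\Delta=\rho_x-\rho_y$ and $\omega=(\rho_x+\rho_y)/2$. By (10),
$$K_\sigma(\Delta)\le\lambda K_\omega(\Delta)\le\lambda\|\Delta\|_1\|T_\omega(\Delta)\|_{\rm op}\le4\lambda\kappa^2 .$$
By Jung's theorem, the $\rho_x$ lie in a ball of squared radius $R=2\lambda\kappa^2$ for the norm $\sqrt{K_\sigma}$. Subtract its center and apply Definition 2.1 with $M=1$ and $\tau=0$. The resulting $Q$ does not depend on $P$, $P'$ or $p$.

For any positive $p$, Lemma 2.2 with $f=(P-P')/p$ gives
$$\sum_S\frac{(Q_P(S)-Q_{P'}(S))^2}{Q_p(S)}\ge\frac K{\pi\lambda}.$$
By continuity this holds for every $p$. Using it along the segment from $P'$ to $P$ in (14) gives $D(Q_P\|Q_{P'})\ge K/(2\pi\lambda)$. Using it at $p=(P+P')/2$ gives
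$$\xi(Q_P,Q_{P'})\ge\frac12\sum_S\Big(\sqrt{Q_P(S)}-\sqrt{Q_{P'}(S)}\Big)^2\ge\frac18\sum_S\frac{(Q_P(S)-Q_{P'}(S))^2}{Q_p(S)}\ge\frac K{8\pi\lambda}.$$
This proves both inequalities. Holevo information and mutual information are averages of relative entropies between such mixtures, so the upper bound on their ratio follows.

**Tightness.** In the model of Appendix C, let $\Theta$ be uniform on $\{\pm he_1,\dots,\pm he_m\}$, where the $e_i$ are the coordinate vectors and $h$ is small. Draw $X$ from $p_\Theta$.

For a classical mechanism, the likelihood ratio of $z$ under $\theta$ against $0$ is $1+\langle\theta,\mathbb E[s|z]\rangle$. For fixed $m$ the score is bounded. Hence, uniformly over $Q$ as $h\to0$,
$$I(\Theta;Z)=(1+O(h))\,\frac{h^2}{2m}\operatorname{tr}J_Q .$$
For mechanism (7), $\|\rho_{p_\theta}-\rho_p\|_1=r\|\Sigma\theta\|/\sqrt m$. By Pinsker's inequality, its Holevo information is at least $r^2h^2\operatorname{tr}(\Sigma^2)/(2m^2)$. Let $h\to0$ and then $m\to\infty$, and apply (12). The supremum of the ratio is at least $\lim r^2/\mu_0^2=\pi/\cosh\epsilon$. ∎
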